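\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{note}[theorem]{Note}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zt}{\mathbb{Z}^t}
\newcommand{\Rt}{\mathbb{R}^t}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Higher Laminations and Linear Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Le's theorem that the tropical points of the
Fock--Goncharov spaces $\A_{SL_m,S}$ and $\X_{PGL_m,S}$ classify positive
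configurations in the affine building. Cutting a configuration along a diagonal
is controlled by one three-term Pl\"ucker relation. Adding a point of a geodesic
is controlled by the equality case of the ultrametric Hadamard inequality. The
proof covers every $m$, every hyperbolic surface with boundary, and every
sequence of cuts. We finish with the spherical compactification of higher
Teichm\"uller space.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Among the representations of a surface group into a split real Lie group, Hitchin
\cite{H} found a component that generalizes Teichm\"uller space. For a surface
$S$ with boundary, Fock and Goncharov \cite{FG1} obtained such higher
Teichm\"uller spaces as the positive real points of two moduli spaces,
$\A_{G,S}$ and $\X_{G,S}$. The changes of coordinates on these spaces are
subtraction-free, so the spaces also have tropical points. In rank one the
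tropical points are versions of Thurston's measured laminations.

Le \cite{Le} discovered what the tropical points mean for $SL_m$ and $PGL_m$.
They are configurations in the affine building, taken up to cutting and gluing.
This paper gives a simpler proof of his result, which is the following. The terms
are defined in Sections 5 and 6.

\begin{theorem}[Le]\label{main}
Let $m\ge 2$, let $S$ be a hyperbolic surface with boundary, possibly with marked
points, and let $C$ be its cyclic set at infinity.
\begin{enumerate}
\item Tropical coordinates give a bijection from the equivalence classes of
$\pi_1(S)$-equivariant virtual positive configurations of points indexed by $C$
to $\A_{SL_m,S}(\Zt)$.
\item Tropical coordinates give a bijection from the equivalence classes of
compatible $\pi_1(S)$-equivariant families of positive configurations of cones,
indexed by the finite subsets of $C$, to $\X_{PGL_m,S}(\Zt)$.
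\item In both cases the projectivized laminations form a sphere, which
compactifies the higher Teichm\"uller space to a closed ball.
\end{enumerate}
\end{theorem}

The central case is the disc. There one must show that two positive polygons have
the same coordinates exactly when they can be cut into matching minuscule
triangles. We attach to a polygon $x$ one function $h_x$, which records the
largest degree of a determinant with a prescribed number of columns from each
vertex. Three observations then do the work.

\begin{enumerate}
\item If columns may come from all the vertices at once, a single Pl\"ucker
relation computes $h_x$ from its restrictions to the two sides of a diagonal.
\item If $y$ lies on a geodesic between consecutive vertices, Hadamard's
inequality for the norm defined by $y$ is an equality. So the flags at those two
vertices are transverse in $y/ty$, and a positive basis of $y$ is the solution of
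a triangular linear system.
\item The recursion $y_{k+2}=o+ty_k$ on lattices cuts any polygon into minuscule
triangles.
\end{enumerate}

These replace the analysis of lifts, of families of virtual configurations, and
of explicit parametrizations of flags in \cite{Le}. We keep Le's definitions, his
induction over cuts, his rescaling by dominant coweights, and his idea of
comparing positive bases with generic ones.

Sections 2--4 fix notation for flags, tropical points and the building. Section 5
proves part (1), first for the disc and then in general. Section 6 proves part
(2). Section 7 proves part (3) and compares the argument with earlier work.

\section{Background}

\subsection{Setup}

The surface $S$ is compact and oriented, with nonempty boundary and finitely many
marked points on the boundary. Unmarked boundary components are treated as
punctures. The lifts of the punctures and marked points to the ideal boundary of
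the universal cover form a cyclically ordered set $C$, on which $\pi_1(S)$ acts.
We fix a linear order on $C$ inducing the cyclic order.

Let $T$ be an ideal triangulation of $S$ and $\widetilde T$ its lift. The dual
graph of $\widetilde T$ is a tree. So $\widetilde T$ can be built from one
triangle by attaching triangles one at a time, each with one new vertex. A
\emph{$T$-polygon} is the vertex set of a finite edge-connected union of
triangles of $\widetilde T$. Every finite subset of $C$ lies in a $T$-polygon.

\subsection{Coordinates on configurations of flags}

An \emph{index} is a family $I=(i_p)$ of nonnegative integers, one for each
vertex $p$. Its \emph{size} $\sum_p i_p$ is $m$ unless we say otherwise. We write
$J+pq$ for the result of adding $1$ to $J$ at $p$ and at $q$, and similarly
$J+ppq$ and so on. An index is a \emph{corner} if it is supported at one vertex.
The \emph{indices of a triangulation} are those supported on one of its
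triangles.

For an ordered basis $u$ of an $m$-dimensional coordinate space, put
$u_{[i]}=u_1\wedge\dots\wedge u_i$. These forms make up the principal flag of
$u$. They do not change under an upper unitriangular change of basis. For a
system $v=(v_1,\dots,v_n)$ of ordered bases, define the determinant
\[
\Delta_I(v)=(v_1)_{[i_1]}\wedge\dots\wedge(v_n)_{[i_n]}.
\]
Moving $v_1$ to the end and multiplying it by $(-1)^{m-1}$ changes no $\Delta_I$,
because $i(m-i)\equiv i(m-1) \pmod 2$. We call this \emph{rotation}. For
$p,q,r,s$ in cyclic order and $J$ of size $m-2$, the three-term Pl\"ucker
relation for the matrix $(v_1|\cdots|v_n)$ reads
\begin{equation}\label{plucker}
\Delta_{J+pr}\,\Delta_{J+qs}
=\Delta_{J+pq}\,\Delta_{J+rs}+\Delta_{J+ps}\,\Delta_{J+qr}.
\end{equation}

We recall the atlases of \cite{FG1}. The coordinates of $\A_{SL_m,S}$ in the
chart $T$ are the $\Delta_I$, where $I$ runs over the non-corner indices of
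$\widetilde T$ modulo $\pi_1(S)$. The corner values are $1$. The coordinates of
$\X_{PGL_m,S}$ are the ratios
\begin{equation}\label{ratios}
g_M=\frac{\Delta_{M+ppq}\,\Delta_{M+qqr}\,\Delta_{M+rrp}}
{\Delta_{M+ppr}\,\Delta_{M+qqp}\,\Delta_{M+rrq}},
\qquad
g_J=\frac{\Delta_{J+qr}\,\Delta_{J+ps}}{\Delta_{J+pq}\,\Delta_{J+rs}},
\end{equation}
again modulo $\pi_1(S)$. There is one $g_M$ for each triangle $pqr$ and each $M$
of size $m-3$ supported on it. There is one $g_J$ for each interior edge $pr$,
with surrounding quadrilateral $pqrs$, and each $J$ of size $m-2$ supported on
$\{p,r\}$.

Fock and Goncharov show that, for either space on a polygon, the coordinates of
one triangulation are subtraction-free rational functions of those of any other.
Applied on $T$-polygons, these formulas are the transition maps for $S$. This
fact is needed to state Theorem~\ref{main}, and we use it only to pass from one
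chart to another.

\section{Tropical points}

Let $\cO=\R[[t]]$ and $\cK=\R((t))$, and let $\cK_{>0}$ be the set of series with
positive leading coefficient. Write $\deg=-\val$. Then $\deg(ab)=\deg a+\deg b$
and $\deg(a+b)\le\max(\deg a,\deg b)$, with equality when $a,b\in\cK_{>0}$.

The tropicalization $\phi^t$ of a subtraction-free map $\phi$ is obtained by
replacing $+,\times,\div$ with $\max,+,-$. A $\Zt$-point, or an $\Rt$-point, is a
choice of integer, or real, coordinates in each chart, related by the
tropicalized transition maps. It can be prescribed freely in one chart. Thus a
point of $\A_{SL_m,S}(\Zt)$ is a $\pi_1(S)$-invariant integer function on the
indices of $\widetilde T$ that vanishes at the corners.

\begin{note}\label{charts}
The map $\deg:\cK_{>0}\to\Zt$ is a homomorphism of semifields. So if all
$\Delta_I(v)$ lie in $\cK_{>0}$, the degrees of the coordinates of $v$ in
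different triangulations satisfy the tropical transition rules. On every finite
set of vertices, the coordinates we assign to a lamination will be degrees of
this kind. Our bijections will therefore be independent of $T$.
\end{note}

\section{Background on lattices and the building}

A \emph{lattice} is the $\cO$-span of a basis of $\cK^m$. Its \emph{volume}
$\vol x$ is the degree of the determinant of that basis. The vertices of the
affine building are the lattices up to scale. For $PGL_m$ a configuration may use
any vertices, and coweights lie in $\Z^m/\Z(1,\dots,1)$. For $SL_m$ it uses
lattices of volume $0$, and coweights are the vectors in $\Z^m$ with sum $0$. A
coweight $\lambda$ is \emph{dominant} if its \emph{gaps}
$\lambda_i-\lambda_{i+1}$ are nonnegative. Put
\[
\omega_i(\lambda)=\lambda_1+\dots+\lambda_i-\tfrac im(\lambda_1+\dots+\lambda_m).
\]

Given lattices $x$ and $y$, the elementary divisor theorem provides a basis
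$(e_i)$ of $x$ and a unique dominant $\lambda$ such that $(t^{-\lambda_i}e_i)$ is
a basis of $y$. The coweight $d(x,y)=\lambda$ is the \emph{distance} between the
two vertices. It determines the pair up to $GL_m(\cK)$. We write
$d_i(x,y)=\omega_i(d(x,y))$, so that $d_i(x,y)=d_{m-i}(y,x)$.

A vertex $y$ lies on a geodesic from $x$ to $x'$ when $d(x,y)+d(y,x')=d(x,x')$.
We then say that $y$ is \emph{between} $x$ and $x'$. Two vertices are
\emph{close} if they have representatives with $x\supset y\supset tx$, that is,
if their distance is minuscule or zero. A triangle is \emph{minuscule} if its
vertices are pairwise close.

\section{Laminations for the $\A$ space}

\subsection{Main definitions}

A \emph{polygon} is a cyclically ordered tuple $x=(x_1,\dots,x_n)$ of vertices,
not necessarily distinct. Choose lattices representing them. Let $H_x(I)$ be the
largest degree of a determinant having $i_p$ columns in $x_p$ for each $p$. By
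multilinearity the columns may be taken from any given bases. The function
\[
h_x(I)=H_x(I)-\frac1m\sum_p i_p\vol x_p
\]
is independent of the representatives and invariant under $GL_m(\cK)$. For three
lattices of volume $0$ it is the function $f^t_{ijk}$ of \cite{Le}, which goes
back to Kamnitzer \cite{K}. For two lattices, an elementary divisor basis gives
\begin{equation}\label{dist}
h_{(x,y)}(m-k,k)=d_k(x,y).
\end{equation}
So $h_x$ determines all pairwise distances in $x$.

\begin{definition}
A system $v$ of ordered bases $v_p$ of the lattices $x_p$ is \emph{positive} if
\begin{equation}\label{pos}
\Delta_I(v)\in\cK_{>0}\quad\text{and}\quad\deg\Delta_I(v)=H_x(I)
\end{equation}
for every $I$. The polygon $x$ is \emph{positive} if it has a positive system.
\end{definition}

Le imposes \eqref{pos} only for indices supported on at most three vertices.
Lemma~\ref{split} shows that this is the same condition. Positivity passes to
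subpolygons. It is preserved by rotation, by rescaling a lattice, and by any
matrix with determinant in $\cK_{>0}$.

Equivalence is defined using two moves. \emph{Subdivision} inserts into a side
$x_px_{p+1}$ a vertex between $x_p$ and $x_{p+1}$. \emph{Splitting} replaces a
polygon by the two polygons on either side of a diagonal. A cut in the sense of
\cite{Le} consists of at most two subdivisions followed by a splitting.

\begin{definition}
A \emph{dissection} of $x$ is a finite sequence of moves, applied to $x$ and to
the resulting pieces, that ends with minuscule triangles. A polygon $x'$
\emph{matches} the dissection if the same sequence of moves can be made on $x'$
so that corresponding polygons have equal pairwise distances at every stage.
Positive polygons $x,x'$ are \emph{equivalent} if $x'$ matches some dissection of
$x$.
\end{definition}

For a tuple $\lambda=(\lambda_p)$ of coweights, let $v\cdot\lambda$ be the system
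with vectors $t^{-\lambda_{pi}}v_{pi}$, and put
$\sigma_\lambda(I)=\sum_p\omega_{i_p}(\lambda_p)$. If $v$ is a positive system
for $x$ and all $\lambda_p$ are dominant, we write $x\cdot\lambda$ for the
polygon spanned by $v\cdot\lambda$.

\begin{definition}
A \emph{virtual positive configuration} for $SL_m$ is a pair $(x,\lambda)$, where
$x$ is a positive polygon of lattices of volume $0$ and $\lambda$ is a tuple of
coweights of $SL_m$. Its \emph{coordinates} are the values of
$h_x+\sigma_\lambda$. Two such pairs are \emph{equivalent} if
$x\cdot(\lambda+\nu)$ and $x'\cdot(\lambda'+\nu)$ are equivalent for some $\nu$
that makes both sums dominant.
\end{definition}

\subsection{Positive configurations}

The first lemma constructs all the bases we need.

\begin{lemma}\label{extend}
Let $R$ be $\cK$ or $\cO$. Let $u,w$ be ordered bases of $R^m$ for which every
$\Delta_{i,m-i}(u,w)$ is a unit. Given units $c_{ijk}$ for $i+j+k=m$ and $j\ge1$,
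there is a basis $z$ of $R^m$ with $\Delta_{ijk}(u,z,w)=c_{ijk}$.
\end{lemma}

\begin{proof}
Having chosen $z_1,\dots,z_{j-1}$, look for $z_j=\sum_{l=0}^{m-j}b_lu_{l+1}$. The
conditions for $i=0,\dots,m-j$ are linear equations in the $b_l$. In equation $i$
the coefficient of $b_l$ is zero for $l<i$, and for $l=i$ it is the unit
$\pm\Delta_{i+1,j-1,k}$. This triangular system has a solution in $R$. The
vectors $z_j$ form a basis because $\det z=c_{0m0}$ is a unit.
\end{proof}

In particular, \emph{any nonzero values on the indices of $\widetilde T$ are the
$\Delta_I$ of a system of bases of $\cK^m$}. On a first edge, take $u$ with the
required determinant and let $w_j$ be a suitable multiple of $u_{m+1-j}$. Then add
one vertex at a time. The position of the new vertex in the linear order affects
only the signs of the $c_{ijk}$.

The next two lemmas treat the two moves.

\begin{lemma}[Splitting]\label{split}
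Let $v$ be a system of bases for $x$ whose restrictions to the two polygons on
either side of a diagonal $pr$ are positive. Then $v$ is positive, and $h_x$ is
obtained from its two restrictions by a rule that does not depend on $x$.

Consequently, a system that is positive on each triangle of a triangulation is
positive, and $h_x$ is then determined by its values on the indices of that
triangulation.
\end{lemma}

\begin{proof}
Write $H=H_x$. For each $I$, the reduction of $t^{H(I)}\Delta_I$ modulo $t$ is a
nonzero polynomial on the real vector space $\prod_l(x_l/tx_l)^m$. Lifting a
point where none of these polynomials vanishes gives a system $w$ with
$\deg\Delta_I(w)=H(I)$ for all $I$.

We prove \eqref{pos} for $v$ by downward induction on $i_p+i_r$. It is given if
$I$ is supported on one of the two polygons. Otherwise $I=J+qs$ with $p,q,r,s$ in
cyclic order, and the other five indices in \eqref{plucker} have larger
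$i_p+i_r$. Hence $\Delta_I(v)$ lies in $\cK_{>0}$ and has degree
\begin{equation}\label{oct}
\max\{H(J+pq)+H(J+rs),\ H(J+ps)+H(J+qr)\}-H(J+pr).
\end{equation}
Applying \eqref{plucker} to $w$ shows that $H(I)$ is at most \eqref{oct}. Since
$H(I)\ge\deg\Delta_I(v)$ by definition, equality holds. Thus \eqref{oct} computes
$H$ recursively. The same recursion computes $h_x$, because $H-h_x$ is linear in
$I$.
\end{proof}

\begin{lemma}[Subdivision]\label{subdivide}
Let $x,x'$ be consecutive vertices of a positive polygon, and let $y$ be between
them. The polygon obtained by inserting $y$ is positive. Its function $h$ is
determined by that of the old polygon together with $d(y,x)$ and $d(y,x')$.
\end{lemma}

\begin{proof}
Take a positive system, rotated so that $x$ immediately precedes $x'$, and let
$u,w$ be its bases of $x,x'$. By Lemma~\ref{split}, applied to the diagonal
$xx'$, it suffices to find a basis $z$ of $y$ for which $(u,z,w)$ is positive,
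and to prove that
\begin{equation}\label{flat}
h_{(x,y,x')}(i,j,k)=d_i(y,x)+d_k(y,x').
\end{equation}

Acting by a matrix with determinant in $\cK_{>0}$, we may assume $y=\cO^m$. For
$\xi\in\bigwedge^i\cK^m$, let $\|\xi\|$ be the largest degree of a coordinate of
$\xi$. The ultrametric Hadamard inequality says that
$\|\xi\wedge\eta\|\le\|\xi\|+\|\eta\|$. By \eqref{dist}, the largest norms of a
wedge of $i$ vectors of $x$ and of a wedge of $k$ vectors of $x'$ are
\[
\alpha_i=d_i(y,x)+\tfrac im\vol x,\qquad
\beta_k=d_k(y,x')+\tfrac km\vol x'.
\]
Therefore
\begin{equation}\label{upper}
H_{(x,y,x')}(i,j,k)\le\alpha_i+\beta_k.
\end{equation}

Let $i+k=m$. As $y$ is between $x$ and $x'$, we have
$d_k(x,x')=d_i(y,x)+d_k(y,x')$. Together with \eqref{dist} and \eqref{pos}, this
gives
\[
\alpha_i+\beta_k=H_{(x,x')}(i,k)=\|u_{[i]}\wedge w_{[k]}\|
\le\|u_{[i]}\|+\|w_{[k]}\|\le\alpha_i+\beta_k.
\]
So equality holds throughout. The forms $t^{\alpha_i}u_{[i]}$ and
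$t^{\beta_k}w_{[k]}$ have norm $0$, and their wedge product is a unit of $\cO$.

The flag of $u$ meets $\cO^m$ in a chain of direct summands. Choose a basis
$\tilde u$ of $\cO^m$ adapted to this chain. Then $\tilde u_{[i]}$ and
$t^{\alpha_i}u_{[i]}$ are proportional and both have norm $0$. After multiplying
the $\tilde u_i$ by units, they are equal for all $i$. In the same way choose
$\tilde w$ with $\tilde w_{[k]}=t^{\beta_k}w_{[k]}$.

Lemma~\ref{extend} over $\cO$ now gives a basis $z$ of $y$ with
$\Delta_{ijk}(\tilde u,z,\tilde w)=1$ for $j\ge1$. This means that
$\Delta_{ijk}(u,z,w)=t^{-\alpha_i-\beta_k}$. For $j=0$ we already know that the
determinant lies in $\cK_{>0}$ and has degree $\alpha_i+\beta_k$. So $(u,z,w)$
attains every bound in \eqref{upper}. It is therefore positive, and \eqref{flat}
holds.
\end{proof}

\subsection{Virtual positive configurations}

Virtual configurations need only the following observation from
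\cite[\S5.4]{Le}.

\begin{lemma}\label{push}
Let $v$ be a system of bases for a polygon $x$.
\begin{enumerate}
\item If $v$ is positive and $\lambda$ is dominant, then $v\cdot\lambda$ is
positive and $h_{x\cdot\lambda}=h_x+\sigma_\lambda$.
\item If $\Delta_I(v)\in\cK_{>0}$ for all indices of some triangulation, then
$v\cdot\lambda$ is positive once all gaps of all $\lambda_p$ are large enough.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a determinant with columns $v_{pi}$ for $i\in A_p$, where $|A_p|=i_p$.
Passing to $v\cdot\lambda$ keeps its leading coefficient and raises its degree by
$\sum_p\sum_{i\in A_p}\lambda_{pi}$. If all gaps are at least $N\ge0$, this gain
is largest when every $A_p$ is an initial segment, and every other choice gains
at least $N$ less. Taking $N=0$ proves (1). Taking $N$ large proves (2) on each
triangle, and Lemma~\ref{split} does the rest.
\end{proof}

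\subsection{Laminations for the $\A$ space of a disc}

\begin{lemma}\label{dissect}
Every polygon has a dissection. A minuscule triangle is determined up to
$GL_m(\cK)$ by its side lengths.
\end{lemma}

\begin{proof}
Let $o\subset y$ be lattices, with exponents $\lambda_i\ge0$ in an elementary
divisor basis. Then
\[
d(o,o+ty)=(\max(\lambda_i-1,0))_i,\qquad d(o+ty,y)=(\min(\lambda_i,1))_i.
\]
So $o+ty$ is between $o$ and $y$, and is close to $y$. Repeating this step leads
from $y$ to $o$. We can therefore subdivide a polygon until consecutive vertices
are close.

Now split along all diagonals from one vertex $o$. Each piece is a triangle
$\{o,y_0,y_1\}$ with $y_0,y_1$ close. Choose representatives with
$y_0\supset y_1\supset ty_0$ and $o\subset y_1$, and put $y_{k+2}=o+ty_k$. By
induction
\[
y_k\supset y_{k+1}\supset y_{k+2}\supset ty_k,
\]
so $\{y_k,y_{k+1},y_{k+2}\}$ is minuscule. Subdivide the side $oy_k$ of
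$\{o,y_k,y_{k+1}\}$ at $y_{k+2}$, and split off this minuscule triangle. What
remains is $\{o,y_{k+1},y_{k+2}\}$. The process ends because $y_k=o$ for large
$k$.

For the second claim, represent a minuscule triangle by lattices with
$x_1\supset x_2,x_3\supsetneq tx_1$. Any representatives of two close vertices
are nested. So $x_2$ and $x_3$ give nested subspaces of $x_1/tx_1$, whose
dimensions are determined by $d(x_1,x_2)$ and $d(x_1,x_3)$. Lifting an adapted
basis of $x_1/tx_1$ puts the triangle in a form that depends only on these
dimensions.
\end{proof}

We come to the central statement.

\begin{theorem}\label{disc}
For positive $n$-gons $x$ and $x'$, the following are equivalent.
\begin{enumerate}
\item[(a)] $h_x$ and $h_{x'}$ agree on the indices of one triangulation.
\item[(b)] $h_x=h_{x'}$.
\item[(c)] $x'$ matches every dissection of $x$.
\item[(d)] $x'$ matches some dissection of $x$.
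\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{split} gives (a)$\Leftrightarrow$(b), and Lemma~\ref{dissect} gives
(c)$\Rightarrow$(d). By Lemma~\ref{subdivide}, every polygon produced from $x$ or
$x'$ by moves is positive.

(b)$\Rightarrow$(c). Since $h$ determines distances, it is enough to copy each
move while keeping the functions $h$ equal. A splitting just restricts $h$. For a
subdivision at $y$, the two sides concerned have the same length, so an element
of $GL_m(\cK)$ carries one to the other. Insert the image of $y$ and apply
Lemma~\ref{subdivide}.

(d)$\Rightarrow$(b). Corresponding final triangles have the same $h$ by
Lemma~\ref{dissect}. Undo the moves one at a time. Undoing a subdivision
restricts $h$, and undoing a splitting preserves equality of $h$ by
Lemma~\ref{split}.
\end{proof}

\begin{rmk}
It follows that equivalence is an equivalence relation and does not depend on the
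cuts. An isometry of the building carries a dissection to a matching one. So on
positive polygons this is also the relation generated by isometries together with
cutting and gluing.
\end{rmk}

\begin{cor}\label{virtual}
For a disc $S$ with $n\ge3$ marked points, coordinates give a bijection from
equivalence classes of virtual positive configurations to $\A_{SL_m,S}(\Zt)$.
\end{cor}

\begin{proof}
The coordinates of $(x,\lambda)$ are the numbers $\deg\Delta_I(v\cdot\lambda)$,
where $v$ is a positive system for $x$. Dividing the last vector of each basis by
a unit, we may assume $\det v_p=1$. By Note~\ref{charts}, the coordinates form a
tropical point.

By Lemma~\ref{push}(1), the function $h$ of $x\cdot(\lambda+\nu)$ is
$h_x+\sigma_\lambda+\sigma_\nu$, whichever positive system is used. So by
Theorem~\ref{disc}, two virtual configurations are equivalent exactly when their
coordinates agree on one triangulation.

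Finally, let a tropical point $a$ be given on a triangulation. By
Lemma~\ref{extend} there is a system $v$ with $\Delta_I(v)=t^{-a(I)}$ on its
indices. By Lemma~\ref{push}(2), some $v\cdot\nu$ is a positive system for a
polygon $x$. Then $(x,-\nu)$ has coordinates $a$.
\end{proof}

\subsection{Laminations for the $\A$ space of a general surface}

A family $(x_c,\lambda_c)_{c\in C}$ is a virtual positive configuration if each
finite subfamily is one. Two families are equivalent if they are equivalent on
every finite subset. (Here and below, finite subsets have at least three
elements.) As in \cite[\S5.8]{Le}, a family is \emph{equivariant} if it is
equivalent to its pullback by each $\gamma\in\pi_1(S)$. An equivariant family is
called an \emph{$\A$-lamination}.

Infinitely many triangles may meet at a point of $C$, so Lemma~\ref{push}(2) does
not apply to the whole of $\widetilde T$. Instead we apply it to single triangles
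and then glue.

\begin{lemma}\label{edge}
Let $(u,w)$ and $(u',w')$ be positive systems for two pairs of lattices, with the
same determinants $\Delta_{m-k,k}$ for $0\le k\le m$. Then there is
$\theta\in SL_m(\cK)$ such that $\theta u'$ and $\theta w'$ differ from $u$ and
$w$ by upper unitriangular matrices over $\cO$.
\end{lemma}

\begin{proof}
Such changes of basis alter neither the lattices nor the determinants. On the
matrix $B=u^{-1}w$, they add $\cO$-multiples of a row to higher rows, and of a
column to later columns. The lower left $k\times k$ minor of $B$ is
$\Delta_{m-k,k}/\det u$. By \eqref{pos}, it has the largest degree among all
$k\times k$ minors.

For $k=1$ this lets us clear the row and column of the lower left entry. For
$k=2$ it then says that the next antidiagonal entry has the largest degree among
the remaining entries, so we can clear its row and column too. Continuing, we
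make $B$ antidiagonal, and its entries are then determined by the
$\Delta_{m-k,k}$. After reducing both systems in this way, take
$\theta=u(u')^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Apply Corollary~\ref{virtual} to all $T$-polygons. It shows that two families are
equivalent exactly when their coordinates on $\widetilde T$ agree. In particular,
a family is equivariant exactly when these coordinates are $\pi_1(S)$-invariant.

It remains to realize a given invariant function $a$. Only finitely many arrays
$(a_{ijk})$ occur on the triangles of $\widetilde T$. Realize each of them by a
triple of bases with $\Delta_{ijk}=t^{-a_{ijk}}$. By Lemma~\ref{push}(2), a single
coweight $\nu$, applied at every vertex, makes all these triples positive. Each
triangle of $\widetilde T$ now has a positive model, and the models of adjacent
triangles have the same determinants on their common edge.

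Attach the triangles one at a time. At each step, use Lemma~\ref{edge} to move the
model so that its two old lattices and principal flags coincide with those
already placed, and keep its third basis. The resulting system on $C$ is positive
on every triangle, hence on every $T$-polygon by Lemma~\ref{split}. If $x_c$ are
its lattices, then $(x_c,-\nu)_{c\in C}$ has coordinates $a$.
\end{proof}

\section{Laminations for the $\X$ space}

\subsection{Laminations for the $\X$ space of a disc}

We now use vertices and coweights of $PGL_m$. Theorem~\ref{disc} and the lemmas
before it were proved in this generality.

\begin{definition}
A positive system $v$ for $x$ defines a \emph{positive configuration of cones}.
The cone at $p$ consists of the vertices spanned by $v_p\cdot\lambda_p$ with
$\lambda_p$ dominant. The polygons $x\cdot\lambda$ are its
\emph{representatives}. Two configurations of cones are \emph{equivalent} if they
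have equivalent representatives.
\end{definition}

For a function $a$ on the indices of a triangulation, let $g^t(a)$ be the
collection of alternating sums obtained by tropicalizing \eqref{ratios}. The
\emph{coordinates} of a configuration of cones are $g^t(h_x)=g^t(H_x)$. They are
the degrees of the ratios \eqref{ratios} for $v$, so Note~\ref{charts} applies.

\begin{lemma}\label{linear}
\begin{enumerate}
\item Any integer values on the face and edge coordinates of $\widetilde T$ have
the form $g^t(a)$ for an integer function $a$, not necessarily invariant.
\item For two $n$-gons and a triangulation, $g^t(h_x)=g^t(h_{x'})$ if and only
if there are coweights $\mu_p$ with $h_x-h_{x'}=\sigma_\mu$ on its indices.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Attach a triangle $pqr$ along an edge $pr$, and sort its new indices into
rows according to $i_q=1,\dots,m$. The edge coordinates on $pr$ prescribe the
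differences $a(J+qr)-a(J+qp)$ of consecutive entries in row $1$. The face
coordinates prescribe the differences $a(M+qqr)-a(M+qqp)$ of consecutive entries
in each later row, in terms of earlier rows. Every difference is prescribed
exactly once. So we choose one integer in each row and solve for the others. In
the first triangle, rows $0$ and $1$ are chosen freely.

(2) Put $a=h_x-h_{x'}$. For a triangle $pqr$ and $J$ of size $m-2$ supported on
it, consider the rhombus difference
\[
\rho_p^{qr}(J)=a(J+pp)+a(J+qr)-a(J+pq)-a(J+pr).
\]
It is an integer, since the volume terms cancel. Expanding gives
\[
g^t_M(a)=\rho_p^{qr}(M+q)-\rho_p^{qr}(M+r),\qquad
g^t_J(a)=\rho_p^{qr}(J)-\rho_p^{rs}(J).
\]
By the symmetry of \eqref{ratios}, $p$ may be any vertex of the face, or either
end of the edge. Hence $g^t(a)=0$ exactly when every $\rho_p^{qr}(J)$ depends
only on $p$ and $j_p$.

For $\sigma_\mu$, the rhombus difference at $p$ is $\mu_{p,j+2}-\mu_{p,j+1}$,
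where $j=j_p$. So $g^t(\sigma_\mu)=0$. Conversely, if $g^t(a)=0$, we can choose
integer gaps for the $\mu_p$ so that all rhombus differences of $a-\sigma_\mu$
vanish. Then $a-\sigma_\mu$ is affine on each triangle. It vanishes at the
corners, so it is zero.
\end{proof}

\begin{cor}\label{cones}
Two positive configurations of $n$ cones are equivalent if and only if their
coordinates agree on one triangulation.
\end{cor}

\begin{proof}
By Theorem~\ref{disc} and Lemma~\ref{push}(1), equivalence means that
$h_x+\sigma_\lambda=h_{x'}+\sigma_{\lambda'}$ on the triangulation for some
dominant $\lambda,\lambda'$. Every coweight is a difference of dominant ones, so
Lemma~\ref{linear}(2) applies.
\end{proof}

\subsection{Laminations for the $\X$ space of a general surface}

As in \cite[\S6.2]{Le}, an \emph{$\X$-lamination} assigns a positive
configuration of cones to each finite $E\subset C$. Up to equivalence, these must
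be compatible with restriction and with the action of $\pi_1(S)$. Two
$\X$-laminations are equivalent if they are equivalent on every $E$.

\begin{proof}[Proof of Theorem~\ref{main}(2)]
By Corollary~\ref{cones}, applied to $T$-polygons, an $\X$-lamination has
well-defined invariant coordinates on $\widetilde T$, and these determine it up
to equivalence.

Conversely, write a given tropical point as $g^t(a)$ by Lemma~\ref{linear}(1).
By Lemma~\ref{extend}, choose bases $(v_c)_{c\in C}$ with $\Delta_I(v)=t^{-a(I)}$
on $\widetilde T$. For each finite $E$, Lemma~\ref{push}(2) gives $\nu$ such that
$v\cdot\nu$ is positive on a $T$-polygon containing $E$. Assign to $E$ the
resulting cones. Any two of these configurations share a representative on their
common vertices, so they are compatible with restriction. Their coordinates are
$g^t(a)$. These are invariant, so Corollary~\ref{cones} gives equivariance.
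\end{proof}

\section{Compactification and comparison with other works}

\subsection{The spherical boundary}

Let $\mathcal Y$ be $\A_{SL_m,S}$ or $\X_{PGL_m,S}$, and let $N$ be its
dimension. As in \cite[\S7]{Le}, the space of projectivized laminations is
$(\mathcal Y(\Rt)\setminus\{0\})/\R_{>0}$. In each chart it is the sphere of rays
in $\R^N$. By parts (1) and (2), the nonzero laminations defined above give
exactly the rational rays, which are dense. The remaining argument is standard;
see \cite{FG2} and \cite[\S7]{Le}.

\begin{proof}[Proof of Theorem~\ref{main}(3)]
Logarithms of the coordinates in a chart identify $\mathcal Y(\R_{>0})$ with
$\R^N$. Adding the sphere of rays gives a closed ball. We check that this does
not depend on the chart.

If $P=\sum c_\alpha X^\alpha$ has positive coefficients, then
$\log P(e^\xi)-\max_\alpha\langle\alpha,\xi\rangle$ lies between
$\log\min c_\alpha$ and $\log\sum c_\alpha$. Hence a transition map $\phi$
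satisfies
\[
\log\phi(e^\xi)=\phi^t(\xi)+O(1).
\]
The map $\phi^t$ is continuous and positively homogeneous, with inverse
$(\phi^{-1})^t$. So if $|\xi_k|\to\infty$ and $\xi_k/|\xi_k|\to\eta$, then
$\log\phi(e^{\xi_k})/|\xi_k|\to\phi^t(\eta)\ne0$. Thus the change of chart
extends continuously to the ball, and acts on the boundary by $\phi^t$. The same
holds for its inverse.
\end{proof}

The mapping class group permutes the charts, so its action extends to the ball.

\subsection{Relationship with Le's proof}

Lemma~\ref{push}, the induction over cuts, and the use of a generic system in
Lemma~\ref{split} come from \cite{Le}. The proof is simpler in three places.

\begin{enumerate}
\item The crux of \cite[\S5.6]{Le} is the insertion of a point $y$ of the
perimeter. There a new flag is prescribed by its coordinates, and the two
neighboring flags are moved by antidominant coweights. The explicit formulas of
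\cite[\S9]{FG1} are then used to recognize an actual configuration, whose new
vertex is identified with $y$ through the geometry of geodesics in apartments.
Lemma~\ref{subdivide} starts from $y$ itself and needs one chain of inequalities
and one triangular system.
\item In \cite[\S\S5.4--5.5]{Le} a map from flags to lattices is constructed, and
its dependence on lifts, triangulations and coweights is analyzed. This uses the
positivity theorem for flips and leads to families of virtual configurations.
Here $h_x$ is intrinsic, so no such map is needed, and relation \eqref{plucker}
replaces the theorem on flips.
\item For the $\X$ space, \cite{Le} extracts a lifting of positive flags to
principal flags from several results of \cite{FG1}. Here it is the row-by-row
solution in Lemma~\ref{linear}(1).
\end{enumerate}

We have also included proofs of two facts that are asserted in the arXiv version
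of \cite{Le}: that dissections exist, and Lemma~\ref{linear}(2).

\subsection{Other related work}

Recursion \eqref{oct} is the octahedron recurrence. It appears for four vertices
in \cite{KTW}, and for any number of vertices in \cite{K}, where it is credited
to Henriques; see also \cite{HS}. Inequality \eqref{upper} is a case of an
observation of Le and O'Dorney \cite{LO}. Le \cite{Le2} later proved the full
minimax formula behind it, which expresses $h_x$ through distances in the
building. We do not need that formula. The paths $o+t^ky$ in Lemma~\ref{dissect}
are tropical segments in the sense of \cite{JSY}, and Akhmejanov \cite{A} used
such convexity to study polygons for $m=3$. For the triangulated discs that arise
when $m=3$, see also \cite{FKK} and \cite{EL}. Goncharov and Shen \cite{GS}
relate a cone of tropical points to components of convolution fibres for general
$G$. The argument given here, like Le's, is specific to $SL_m$ and $PGL_m$.

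\end{document}
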